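# The integral Chow ring of the stack of rational curves with any number of nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edidin and Fulghesu computed the integral Chow ring of the stack of rational curves with at most one node. We extend their theorem to any number of nodes. Their ring splits off, and its complement is a direct sum, indexed by trees, of equivariant Chow rings of explicit varieties. We determine the product, give the rings explicitly for at most two and at most three nodes, and find exactly the degrees in which $p$-torsion occurs.

## 1. Results

We work over a field $k$ of characteristic different from 2 and 3. Chow rings have integer coefficients. Let $\mathfrak M=\mathfrak M^{\le\infty}$ be the stack of nodal curves of genus 0, and $\mathfrak M^{\le n}$ the open substack of curves with at most $n$ nodes. Then $A^i(\mathfrak M)=A^i(\mathfrak M^{\le n})$ for $n\ge i$.

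On $\mathfrak M^{\le3}$ the sheaf $\mathbb E=(\pi_*\omega_\pi^\vee)^\vee$ is locally free of rank 3 (see §5.3). Its Chern classes extend uniquely to classes $c_1,c_2,c_3$ on $\mathfrak M$.

### Previous results

Pandharipande [Pa] computed $A^*(\mathfrak M^{\le0})$. Edidin and Fulghesu [EF] proved
$$A^*(\mathfrak M^{\le1})=\Lambda:=\mathbb Z[c_1,c_2,c_3]/(4c_3,\ 2c_1c_3,\ c_1^2c_3).$$
They use $\mathbb E^\vee$, which gives the same ideal.

With rational coefficients, Fulghesu [Fu] treated $n\le3$. Bae and Schmitt [BS1, BS2] corrected the case $n=3$ and determined the rational Chow rings of $\mathfrak M$ and of all the pointed stacks $\mathfrak M_{0,m}$. Oesinghaus [Oe] computed integral Chow rings of the stack of expanded pairs and of certain stacks of pointed semistable curves. To my knowledge, the integral ring $A^*(\mathfrak M^{\le n})$ was not known for any $n\ge2$.

### Any number of nodes

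A vertex of a tree is *stable* if its valence is at least 3. A tree is *reduced* if no edge joins two stable vertices. A bivalent vertex is *balanced* if it has equally many leaves on its two sides. The balanced vertices form a path, since a stable vertex between two of them would contribute an extra leaf.

Let $\mathcal T$ be the set of reduced trees with at least two edges whose number of balanced vertices is zero or odd. Write $|\Gamma|$ for the number of edges. The *root* of $\Gamma\in\mathcal T$ is its middle balanced vertex, if it has one. Otherwise the root is the unique vertex all of whose branches contain fewer than half of the leaves. That vertex is stable (Lemma 3.1).

Let $T_\Gamma$ be the torus with one factor $\mathbb G_m$ for each unstable vertex other than the root. If the root is bivalent, add two factors, indexed by its half-edges. Put
$$G_\Gamma=T_\Gamma\rtimes\operatorname{Aut}\Gamma,\qquad V_\Gamma=\prod_{w\text{ stable}}\overline M_{0,H(w)}\quad(\text{times }\mathbb A^1_t\text{ if the root is bivalent}),$$
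where $H(w)$ is the set of half-edges at $w$. The group $\operatorname{Aut}\Gamma$ permutes factors and markings and fixes $t$. The two root factors of $T_\Gamma$ act on $\mathbb A^1$ with weight $-1$, and $T_\Gamma$ acts trivially otherwise.

The *node number* of a point of $V_\Gamma$ is $|\Gamma|$, plus the total number of nodes of its stable curves, plus 1 if $t=0$. Let $V_{\Gamma,n}$ be the open set where this number is at most $n$, and put
$$R_{\Gamma,n}=A^*_{G_\Gamma}(V_{\Gamma,n}).$$
In §3 we define ring homomorphisms $\rho_\Gamma:A^*(\mathfrak M^{\le n})\to R_{\Gamma,n}$. We also define additive maps $\alpha\mapsto[\Gamma,\alpha]$ in the opposite direction, which raise degree by $|\Gamma|$.

**Theorem A.** *Let $1\le n\le\infty$.*

1. *There is an explicit class $\tau\in A^3(\mathfrak M)$, equal to $c_3$ on $\mathfrak M^{\le1}$, such that $c_1,c_2,\tau$ generate a subring of $A^*(\mathfrak M^{\le n})$ mapping isomorphically onto $\Lambda$.*
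2. *This subring and the maps $[\Gamma,-]$ give an isomorphism of graded groups*
$$A^*(\mathfrak M^{\le n})\cong\Lambda\oplus\bigoplus_{\Gamma\in\mathcal T,\ |\Gamma|\le n}R_{\Gamma,n}^{\,*-|\Gamma|}.$$
3. *Restriction to $\mathfrak M^{\le1}$ and the maps $\rho_\Gamma$ embed $A^*(\mathfrak M^{\le n})$ as a subring of $\Lambda\times\prod_\Gamma R_{\Gamma,n}$. The embedding, and hence the product, is given by Proposition 4.2.*

For $n\ge4$ the answer is in terms of the rings $R_{\Gamma,n}$, and I do not give generators and relations for all of them. They cannot be avoided, because they are direct summands. For example, the stars show that $A^*([\overline M_{0,m}/S_m])$ is a shifted summand of $A^*(\mathfrak M)$ for every $m\ge3$.

### Two and three nodes

The members of $\mathcal T$ with at most three edges are the path $P$ with two edges and the star $Y$ with three. For $n\ge3$ we will show that their rings are
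$$R_P=\frac{\mathbb Z[a,\mu,\gamma,b,s,z]}{(2\gamma,\ a\gamma,\ \mu\gamma,\ z\gamma,\ z^2+a\mu z+a^2s+b\mu^2-4bs)},$$
$$R_Y=\frac{\mathbb Z[\sigma_1,\sigma_2,\sigma_3,\gamma,\theta]}{(2\gamma,\ \gamma(\sigma_3-\sigma_1\sigma_2),\ 3\theta,\ \sigma_1\theta,\ \sigma_2\theta)}.$$
Here $a,\mu,\gamma$ have degree 1, the classes $b,s,z,\theta$ have degree 2, and $\sigma_i$ has degree $i$. Put $v=b+s-z-a\mu$. Define classes of degrees 2, 3, 4, 4 by
$$d=[P,1],\qquad g=[P,\gamma],\qquad h=[P,\gamma^2],\qquad q=[P,z].$$

**Theorem B.** (1) *The ring $A^*(\mathfrak M^{\le2})$ is the quotient of $\mathbb Z[c_1,c_2,c_3,d,g,h,q]$ by the ideal generated by*
$$4c_3,\quad 2c_1c_3,\quad c_1^2c_3,$$
$$2c_3d,\quad c_1c_3d,\quad c_3q,\quad 2g,\quad c_1g,\quad 2h,\quad c_1h,$$
$$gq,\quad hq,\quad g^2-dh,\quad gh-d(c_2g+c_3d),\quad h^2-d(c_2h+c_3g),$$
$$q^2-d(c_1^2-4c_2)(c_2d-d^2-q).$$

(2) *The ring $A^*(\mathfrak M^{\le3})$ is the subring of $\Lambda\times R_P\times R_Y$ generated by the ideal $0\times\mu vR_P\times\sigma_3R_Y$ and the following seven elements.*

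| class | in $\Lambda$ | in $R_P$ | in $R_Y$ |
|---|---|---|---|
| $c_1$ | $c_1$ | $a$ | $\sigma_1$ |
| $c_2$ | $c_2$ | $b+\gamma^2$ | $\sigma_2+\gamma\sigma_1+\gamma^2+\theta$ |
| $c_3$ | $c_3$ | $b\gamma$ | $\sigma_3+\gamma\sigma_2$ |
| $d$ | $0$ | $v+\mu(a-\mu)$ | $\sigma_2$ |
| $g$ | $0$ | $v\gamma$ | $\gamma\sigma_2$ |
| $h$ | $0$ | $v\gamma^2$ | $\gamma^2\sigma_2$ |
| $q$ | $0$ | $vz+\mu(a-\mu)z+\mu^2(b-s)$ | $0$ |

### Torsion

**Theorem C.** *Let $p\ne\operatorname{char}k$ be prime. The group $A^i(\mathfrak M)$ has nonzero $p$-torsion if and only if $i\ge2p-1$. For odd $p$ and $n\ge1$, the ring $A^*(\mathfrak M^{\le n})$ has nonzero $p$-torsion if and only if $p\le n$. In degrees $1,\dots,5$ the groups $A^i(\mathfrak M)$ are*
$$\mathbb Z,\quad \mathbb Z^3,\quad \mathbb Z^5\oplus\mathbb Z/4\oplus\mathbb Z/2,\quad \mathbb Z^{13}\oplus(\mathbb Z/2)^3,\quad \mathbb Z^{27}\oplus\mathbb Z/4\oplus(\mathbb Z/2)^8\oplus\mathbb Z/3 .$$

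Section 8 gives the analogue of Theorem A for pointed curves and answers a finite generation question of Bae and Schmitt.

### Tools and credit

We use Kresch's Chow groups [Kr, Theorem 2.1.12]. They have excision, projective pushforward, flat and l.c.i. pullback, and the excess intersection formula. They form a ring on smooth stacks stratified by quotient stacks, and on quotient stacks they agree with the equivariant groups of [EG].

Patching along strata whose Euler classes are not zero divisors goes back to Atiyah–Bott [AB]. For Chow rings see [VV, Fu, DPV]. The argument with a central subgroup in Lemma 2.2(a) is in the spirit of [AB] and Duflot [Du].

This method does not apply to the stratification by dual trees. An edge between two stable vertices has torus weight zero, and an edge reversed by an automorphism has an Euler class that kills 2-torsion. The new ingredients are a grouping of the strata that removes both problems, and retractions that split the resulting filtration.

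## 2. Euler classes

For a finite étale cover we write $\operatorname{tr}$ for the pushforward of cycles and $\operatorname{Ind}$ for the pushforward of bundles. For a line bundle $L$, the class $\operatorname{tr}c_1(L)$ is the first Chern class of the norm of $L$.

We repeatedly use the following consequence of the self-intersection formula. If the normal bundle of a smooth closed substack has top Chern class a non-zero-divisor, then pushforward from that substack is injective.

Let a linear algebraic group $G$ act on a smooth variety $V$, and let $G_0\subset G$ have index 2. Let $G/G_0$ exchange the factors of $\mathbb G_m^2$. Put
$$X=[V/G],\quad \tilde X=[V/G_0],\quad W=[V/(\mathbb G_m^2\rtimes G)],\quad \tilde W=\tilde X\times B\mathbb G_m^2 .$$
Thus $\tilde W\to W$ is a double cover. Let $y_1,y_2$ be the classes of the two coordinate characters. Fix a line bundle $L$ on $\tilde X$, and let $\mathcal L$ be its tensor product with the first character. Put $x=c_1(L)+y_1$ and $v=c_2(\operatorname{Ind}\mathcal L)$.

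**Lemma 2.1.** *Every class on $W$ is uniquely a finite sum*
$$\sum_{j\ge0}v^j\Big(\alpha_j+\sum_{i\ge1}\operatorname{tr}(x^i\beta_{ij})\Big),\qquad \alpha_j\in A^*(X),\quad\beta_{ij}\in A^*(\tilde X).$$

**Lemma 2.2.** *Let $K\cong\mathbb G_m$ be a normal subgroup of $G$ acting trivially on $V$, and let $N$ be an equivariant bundle. Then $c_{\rm top}(N)$ is a non-zero-divisor in $A^*_G(V)$ in either of the following cases.*

(a) *$K$ is central and acts on all of $N$ with weight $1$, or on all of $N$ with weight $-1$.*

(b) *The centralizer of $K$ has index 2, and $N$ has rank 2 with $K$-weights $1,-1$.*

*Proof of 2.2(a).* Multiplication $K\times G\to G$ induces a split injection $A_G^*(V)\to A_G^*(V)[y]$. It sends $c_{\rm top}(N)$ to a polynomial in $y$ with leading coefficient $\pm1$. ∎

*Proof of 2.1.* Let $N^\times$ be the complement of the zero section in $\operatorname{Ind}\mathcal L$. Then $A^*(N^\times)=A^*(W)/(v)$, and $v$ is a non-zero-divisor by 2.2(a) applied to the diagonal $\mathbb G_m$.

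The open part of $N^\times$ where neither coordinate vanishes is $X$. Its complement is $\tilde X\times B\mathbb G_m$, with Chow ring $A^*(\tilde X)[x]$ and normal class $x$. So there is an exact sequence
$$0\to A^*(\tilde X)[x]\to A^*(N^\times)\to A^*(X)\to0 .$$
The first map sends $x^{i-1}\beta$ to $\operatorname{tr}(x^i\beta)$, and the second is split by pullback. Induction on the degree finishes the proof. ∎

*Proof of 2.2(b).* Let $G_0$ be the centralizer and $L$ the weight-one summand of $N$ on $\tilde X$. Multiplication $K\rtimes G\to G$ is a split homomorphism, so $A^*_G(V)$ injects into $A^*_{K\rtimes G}(V)$.

Embed $K$ antidiagonally in $\mathbb G_m^2$. Then $K\rtimes G$ is the kernel of the norm character of $\mathbb G_m^2\rtimes G$, so
$$A^*_{K\rtimes G}(V)=A^*(W)/(\eta),\qquad \eta=\operatorname{tr}y_1=\operatorname{tr}x-\operatorname{tr}c_1(L).$$
The class $c_2(N)$ maps to $v$.

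Let $F_l\subset A^*(W)$ be the $\mathbb Z[v]$-submodule of sums in Lemma 2.1 involving only $i\le l$. For $i\ge1$ the projection formula gives
$$\operatorname{tr}(x)\operatorname{tr}(x^i\beta)=\operatorname{tr}(x^{i+1}\beta)+v\operatorname{tr}(x^{i-1}\beta).$$
So multiplication by $\eta$ maps $F_l$ to $F_{l+1}$. For $l\ge1$ it induces an isomorphism $F_l/F_{l-1}\to F_{l+1}/F_l$. Therefore
$$A^*(W)/(\eta)=F_1/\eta F_0=Q[v],$$
where $Q$ is the cokernel of the map $A^*(X)\to A^*(X)\oplus A^*(\tilde X)$ given by $\alpha\mapsto(-\alpha\operatorname{tr}c_1(L),\ \alpha|_{\tilde X})$. Multiplication by $v$ is injective on $Q[v]$. ∎

## 3. The stratification

### 3.1. Trees

**Lemma 3.1.** *If $\Gamma\in\mathcal T$ has no balanced vertex, its root exists, is unique, and is stable.*

*Proof.* No edge divides the leaves equally. Indeed, such an edge has an unstable endpoint. If that endpoint is bivalent, it is balanced. If it is a leaf, then $\Gamma$ is a path, which has a balanced vertex.

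Orient each edge towards the side with more leaves. Every vertex has at most one outgoing edge. There is one more vertex than there are edges, so exactly one vertex has none. It can be neither a leaf nor bivalent. ∎

Let $\Delta$ be any tree with at least two edges. Its *reduction* is obtained by contracting all edges between stable vertices. Its *type* is the element of $\mathcal T$ obtained from the reduction by erasing one balanced vertex, if their number is positive and even.

If $\Gamma\in\mathcal T$ has a bivalent root, let $\Gamma^+$ be obtained by splitting the root into two adjacent bivalent vertices. The trees of type $\Gamma$ are those with reduction $\Gamma$ or, when it is defined, $\Gamma^+$.

Put
$$\operatorname{wt}\Delta=2\,\#\{\text{leaves}\}+\#\{\text{bivalent vertices}\}.$$
Define $\operatorname{ht}\Delta$ to be $\operatorname{wt}\Delta$, $\operatorname{wt}\Delta+\frac12$ or $\operatorname{wt}\Delta-\frac12$, according as the number of balanced vertices is zero, odd, or positive and even. It depends only on the type.

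**Lemma 3.2.** *Let $\Delta'$ be a contraction of $\Delta$ with at least two edges.*

1. *We have $\operatorname{wt}\Delta'\le\operatorname{wt}\Delta$, with equality exactly when every contracted edge joins two stable vertices.*
2. *We have $\operatorname{ht}\Delta'\le\operatorname{ht}\Delta$, with equality only if the types agree.*

*Proof.* Consider the contraction of one edge.

- If both ends are stable, it changes neither the weight nor the reduction.
- If one end is bivalent, it erases that vertex and lowers the weight by 1.
- If it joins a leaf to a stable vertex, it removes one leaf and lowers the weight by 1 or 2.

This proves (1), and it proves (2) when the weights are equal. Otherwise
$$\operatorname{ht}\Delta'\le\operatorname{wt}\Delta'+\tfrac12\le\operatorname{wt}\Delta-\tfrac12\le\operatorname{ht}\Delta .$$
Suppose equality holds. Then exactly one step lowers the weight, $\Delta$ has a positive even number of balanced vertices, and $\Delta'$ has an odd number. Both trees have an even number of leaves, so that step erases a bivalent vertex. This vertex must be balanced, and so the types agree. ∎

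Order $\mathcal T$ by increasing height, breaking ties arbitrarily. Fix a finite $n\ge1$. Let $U_\Gamma\subset\mathfrak M^{\le n}$ consist of $\mathfrak M^{\le1}$ and the curves whose dual tree has type at most $\Gamma$. Generization contracts edges, so $U_\Gamma$ is open by Lemma 3.2.

### 3.2. Gluing and retraction

Let
$$\xi:\mathfrak N_\Gamma=\Big[\prod_w\mathfrak M_{0,H(w)}\Big/\operatorname{Aut}\Gamma\Big]\longrightarrow\mathfrak M$$
be the gluing map (see [BS1, §2]). Its source classifies curves with a chosen set of nodes that cuts the curve into pieces arranged as in $\Gamma$. The map is representable, finite and unramified. Its local branches are cut out by the smoothing parameters of the chosen nodes. Its normal bundle $N_\Gamma$ is the sum, over the edges, of the tensor products of the two tangent lines at the node.

Put $B_\Gamma=[V_\Gamma/G_\Gamma]$. We define a flat map $r:\mathfrak N_\Gamma\to B_\Gamma$ with a section $\iota$, one vertex at a time.

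*Stable vertex.* The map $r$ is stabilization, which is flat [Be, Proposition 3]. The section is the open inclusion of the stable curves.

*Unstable vertex other than the root.* The map $r$ takes the tangent line at the marking that points towards the root. The section sends a line to its projective completion, marked at $0$, and also at $\infty$ if the vertex is bivalent.

*Bivalent root.* Let $(C,p_1,p_2)$ be a family of two-pointed prestable curves of genus 0, with both tangent lines trivialized. Taking the polar part at $p_1$ and the value at $p_2$ gives an isomorphism $\pi_*\mathcal O(p_1)\to T_{p_1}\oplus\mathcal O$, as one checks on fibres. So there is a unique section $f_1$ with polar part 1 that vanishes at $p_2$. Define $f_2$ symmetrically.

The product $t=f_1f_2$ has no poles, so it is a function on the base. It vanishes exactly when $p_1$ and $p_2$ lie on different components. This defines $r:\mathfrak M_{0,2}\to[\mathbb A^1/\mathbb G_m^2]$. The map is flat, because $t$ is a nonconstant function on a smooth irreducible stack. The section $\iota$ is the family of conics $X_1X_2=tX_0^2$, marked at the two points at infinity. The sections $1,f_1,f_2$ show that $\iota$ is an isomorphism onto the open substack where $\mathcal O(p_1+p_2)$ is ample.

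These constructions are equivariant, since $\operatorname{Aut}\Gamma$ fixes the root. The map $r$ never increases the number of nodes. From now on we restrict all stacks to at most $n$ nodes, so that $A^*(B_\Gamma)=R_{\Gamma,n}$. Define
$$[\Gamma,\alpha]=\xi_*r^*\alpha,\qquad \rho_\Gamma=(\xi\iota)^*,\qquad e_\Gamma=c_{\rm top}(\iota^*N_\Gamma).$$

The image $\mathfrak N^\circ_\Gamma$ of $\iota$ is open. The map $B_\Gamma\to\mathfrak N_\Gamma^\circ$ is an affine bundle of quotient stacks, since it amounts to choosing a second point on each leaf component. So $r^*$ and $\iota^*$ are inverse isomorphisms between their Chow groups. The same holds over any locally closed substack of $B_\Gamma$.

**Lemma 3.3.** *The class $e_\Gamma$ is a non-zero-divisor on every open substack of $B_\Gamma$.*

*Proof.* The bundle $N_\Gamma$ is a direct sum over the $\operatorname{Aut}\Gamma$-orbits of edges, so we may treat one orbit. Take an edge in it, with ends $u$ and $w$, where $u$ is nearer the root.

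If $w$ is unstable, apply Lemma 2.2(a) to the diagonal $\mathbb G_m$ in the factors indexed by the orbit of $w$. It has weight 1.

If $w$ is stable, then $u$ is bivalent. If $u$ is not the root, use the diagonal $\mathbb G_m$ for the orbit of $u$, which has weight $-1$. If $u$ is the root, use the antidiagonal $\mathbb G_m$ in the two root factors, which acts trivially on $V_\Gamma$. Then Lemma 2.2(a) applies if the orbit has one edge, and Lemma 2.2(b) applies if it has two. ∎

Let $Z$ and $Z^+$ be the loci in $U_\Gamma$ of curves with reduced tree $\Gamma$ and $\Gamma^+$. Let $i:D\to B_\Gamma$ be the divisor $t=0$. If the root is stable, take $Z^+$ and $D$ to be empty.

**Lemma 3.4.** *Over $U_\Gamma$, the image of $\xi$ is $Z\cup Z^+$. Moreover:*

1. *Over $U_\Gamma$, the substack $r^{-1}(D)$ lies in $\mathfrak N^\circ_\Gamma$, and $\xi$ maps it isomorphically onto the closed substack $Z^+$.*
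2. *Over $U_\Gamma\setminus Z^+$, the map $\xi$ is a closed immersion with source $\mathfrak N^\circ_\Gamma\setminus r^{-1}(D)$ and image $Z$.*

*Proof.* The dual tree $\Delta$ of a curve in the image contracts to $\Gamma$. By Lemma 3.2(2), its type is $\Gamma$ or has greater height. This gives the first assertion.

At a point of $r^{-1}(D)$, some node of the root piece separates its two markings. Keeping that node as well exhibits $\Gamma^+$ as a contraction of $\Delta$. Over $U_\Gamma$ we have $\operatorname{wt}\Delta\le\operatorname{wt}\Gamma^+$. So by Lemma 3.2(1), the contracted edges are exactly the edges between stable vertices.

Hence the point lies in $\mathfrak N_\Gamma^\circ$. Its chosen nodes are determined by the curve: they are the edges of $\Gamma^+$ other than the middle edge of the balanced path. A finite unramified map that is injective on geometric fibres is a closed immersion. This proves (1). The same argument with $\Gamma$ in place of $\Gamma^+$ proves (2). ∎

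## 4. The decomposition and the product

**Proposition 4.1.** *The maps $[\Gamma,-]$ identify $\bigoplus_\Gamma R_{\Gamma,n}^{*-|\Gamma|}$ with the kernel of the surjection $A^*(\mathfrak M^{\le n})\to\Lambda$. A class in this kernel that is killed by every $\rho_\Gamma$ is zero.*

*Proof.* Put $U=U_\Gamma$ and $U'=U\setminus(Z\cup Z^+)$. By Lemma 3.4, the class $[\Gamma,\alpha]$ vanishes on $U'$. By induction along the ordering, it suffices to prove two claims.

*Claim 1: every class on $U$ that vanishes on $U'$ is of the form $[\Gamma,\alpha]$.*

On $U\setminus Z^+$, such a class is pushed forward from $Z$. We have $A^*(Z)=A^*(B_\Gamma\setminus D)$, which is a quotient of $A^*(B_\Gamma)$. After subtracting some $[\Gamma,\alpha]$, the class is therefore pushed forward from $Z^+$. By Lemma 3.4(1) and flat base change, the classes pushed forward from $Z^+$ are exactly the $[\Gamma,i_*\beta]$ with $\beta\in A^*(D)$.

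*Claim 2: if $\rho_\Gamma[\Gamma,\alpha]=0$, then $\alpha=0$.*

On $B_\Gamma\setminus D$, Lemma 3.4(2) and the self-intersection formula give $\rho_\Gamma[\Gamma,\alpha]=e_\Gamma\alpha$. By Lemma 3.3, $\alpha$ vanishes there. So $\alpha=i_*\beta$, and $[\Gamma,\alpha]$ is the pushforward of $r^*\beta$ from $Z^+$.

On $B_\Gamma$ the smoothing parameters of the edges of $\Gamma$ vanish identically, and $t$ is the smoothing parameter of the additional edge of $\Gamma^+$. So the scheme-theoretic preimage of $Z^+$ in $B_\Gamma$ is $D$, with excess bundle $N_\Gamma|_D$. Therefore
$$0=\rho_\Gamma[\Gamma,\alpha]=i_*(e_\Gamma\beta)=e_\Gamma\alpha ,$$
and $\alpha=0$ by Lemma 3.3.

The case $n=\infty$ follows because both sides stabilize in each degree as $n$ grows. ∎

For $\Gamma,\Delta\in\mathcal T$, the stack $\mathfrak N_\Gamma\times_{\mathfrak M}B_\Delta$ classifies a point of $B_\Delta$ together with a set $J$ of nodes that cuts its curve into the shape $\Gamma$. For a connected component $F$, let $p_F:F\to B_\Delta$ and $q_F:F\to\mathfrak N_\Gamma$ be the projections. Let $N_F$ be the sum of the normal lines of those nodes in $J$ that are edges of $\Delta$.

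**Proposition 4.2.** *For $j=1,2,3$ we have $\rho_\Delta(c_j)=(-1)^jc_j(R\pi_*\omega^\vee)$, computed for the curve over $B_\Delta$. Moreover*
$$\rho_\Delta[\Gamma,\alpha]=\sum_Fp_{F*}\big(c_{\rm top}(N_F)\cdot q_F^*r^*\alpha\big).\tag{1}$$

*Proof.* On $B_\Delta$ the smoothing parameters of the edges of $\Delta$ vanish. Those of the other nodes are part of a local coordinate system. So each $F$ is smooth with excess bundle $N_F$, and (1) is the excess intersection formula, as in [GP, Appendix A].

For the first assertion, take the ample bundle $\omega(3\sum p_i)$ on each piece of the curve over $B_\Delta$. Working outwards from the root, twist these bundles by line bundles from the base so that they agree at the nodes. They then glue equivariantly.

Thus $B_\Delta\to\mathfrak M$ factors through the stack $\mathfrak P$ of genus 0 nodal curves with an ample line bundle of some fixed degree. Such bundles are very ample and have no $H^1$. So $\mathfrak P$ is the quotient of a locally closed subscheme of a Hilbert scheme by a general linear group, and it is smooth over $\mathfrak M$.

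On $\mathfrak P$ the two classes agree outside the locus of curves with at least four nodes. That locus has codimension at least 4, so they agree on $\mathfrak P$, and hence on $B_\Delta$. ∎

This proves Theorem A except for the existence of $\tau$, which is shown in §6.

## 5. Proof of Theorem B

Chow rings of wreath products were studied by Totaro [To] and Vistoli [Vi], and the ring of $\mathbb G_m\wr S_2$ appears in [La]. We derive the cases we need. In each of them $\gamma$ is the first Chern class of the sign character.

### 5.1. The ring $R_P$

Here $G_P=\mathbb G_m^2\wr S_2$ and $V_P=\mathbb A^1$. Let $x_1,x_2$ be the characters of the leaves and $y_1,y_2$ those of the root. Put
$$a=\operatorname{tr}x_1,\quad \mu=-\operatorname{tr}y_1=[D],\quad z=\operatorname{tr}(x_1y_1),\quad b=c_2(\operatorname{Ind}x_1),\quad s=c_2(\operatorname{Ind}y_1).$$
Apply Lemma 2.1 twice, starting from $A^*(BS_2)=\mathbb Z[\gamma]/(2\gamma)$. This gives
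$$R_P=\mathbb Z[b,s,\gamma]/(2\gamma)\ \oplus\ \bigoplus_f\mathbb Z\operatorname{tr}(f),$$
where $f$ runs over the non-invariant monomials in the $x_i,y_i$, up to the involution.

The class $\gamma$ kills all transfers. By the projection formula, the transfers and $\mathbb Z[b,s]$ span a subring $I$, which restricts isomorphically to the ring of invariant polynomials.

The polynomial ring has basis $1,x_1,y_1,x_1y_1$ over $\mathbb Z[a,b,\mu,s]$. Hence $I$ has basis $1,z$ over that ring. Since $x_1y_2+x_2y_1=-a\mu-z$, we find
$$z(-a\mu-z)=s(a^2-2b)+b(\mu^2-2s).$$
As $R_P=I\oplus\gamma\,\mathbb F_2[b,s,\gamma]$, this proves the presentation in §1. The same argument with one pair of variables gives
$$A^*(B(\mathbb G_m\wr S_2))=\mathbb Z[a,b,\gamma]/(2\gamma,a\gamma),\qquad c_1(\operatorname{Ind}x_1)=a+\gamma .$$

Finally, $e_P=v$. Both classes restrict to $(x_1+y_1)(x_2+y_2)$ on the torus and to zero on $S_2$, and these two restrictions detect all classes of degree 2.

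### 5.2. The ring $R_Y$

**Lemma 5.1.** *Let $p\ne\operatorname{char}k$ be prime. The $p$-primary torsion of $A^*(B(\mathbb G_m\wr S_p))$ is $\theta\,\mathbb F_p[\theta,\sigma_p]$. Here $\sigma_p$ is the top Chern class of the standard representation, and $\theta$ is the $p$-primary part of $c_{p-1}$ of the permutation representation of $S_p$.*

*Proof.* Adjoin the $p$-th roots of unity, an extension of degree prime to $p$, and restrict from $S_p$ to $C_p$. This embeds the $p$-primary torsion of $A^*(BS_p)$ in the $\mathbb F_p^\times$-invariants of $\mathbb Z[u]/(pu)$. It sends $\theta$ to $-u^{p-1}$. So this torsion is $\theta\,\mathbb F_p[\theta]$.

Stratify the standard representation by the number $i$ of vanishing coordinates. The strata are $B(S_{p-i}\times(\mathbb G_m\wr S_i))$, and their Euler classes are non-zero-divisors by Lemma 2.2(a). For $0<i<p$ they have no $p$-torsion, by restriction to the torus and transfer.

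So a $p$-primary torsion class that vanishes on the open stratum $BS_p$ is uniquely $\sigma_p$ times another $p$-primary torsion class. Now induct on the degree. ∎

Let $\mathbb W$ be the sum of the tangent lines of the three leaf components at their nodes. A transposition acts by $-1$ on the tangent line of the central component at the node it fixes. Hence $N_Y=\mathbb W\otimes\operatorname{sgn}$. Twisting by the sign, we identify $B_Y$ with $B(\mathbb G_m\wr S_3)$ so that $N_Y$ is the standard representation. Call its weights $t_1,t_2,t_3$.

The subgroup $G'=(\mathbb G_m\wr S_2)\times\mathbb G_m$ has index 3 and Chow ring $\mathbb Z[a,b,\gamma,t_3]/(2\gamma,a\gamma)$. Using the transfer from $G'$, put
$$\sigma_1=\operatorname{tr}t_3,\qquad \sigma_2=\operatorname{tr}b,\qquad \sigma_3=e_Y.$$
By the double coset formula, these restrict on $G'$ to $a+t_3$, $b+at_3$ and $bt_3$. On the torus they are the elementary symmetric polynomials. So $R_Y$ is the direct sum of $\mathbb Z[\sigma_1,\sigma_2,\sigma_3]$ and a subgroup killed by 6.

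The 2-torsion injects into that of $G'$, which is $\gamma\,\mathbb F_2[\gamma,t_3,b]$. It is therefore $\gamma\,\mathbb F_2[\gamma,\sigma_1,\sigma_2]$, and $\gamma\sigma_3=\gamma\sigma_1\sigma_2$.

The 3-torsion is $\theta\,\mathbb F_3[\theta,\sigma_3]$ by Lemma 5.1. Since $\theta$ vanishes on $G'$, it kills $\sigma_1$ and $\sigma_2$. This proves the presentation of $R_Y$.

### 5.3. The table

On a leaf component with node $x$, the sections of $\omega_C^\vee$ vanishing at $x$ form the line $H^0(T_{\mathbb P^1}(-2x))=T_x^\vee$.

Over $B_P$, the restriction of $\omega_C$ to the root piece is trivialized by the form with residues $1,-1$. This form changes sign when the markings are exchanged. Hence
$$c(\mathbb E)=(1+\gamma)(1+a+\gamma+b).$$

Over $B_Y$, the bundle $\omega_C^\vee$ has degree $-1$ on the central component. So $\mathbb E=\mathbb W=N_Y\otimes\operatorname{sgn}$. Its total Chern class restricts to $(1+a+\gamma+b)(1+t_3+\gamma)$ on $G'$ and to $1+\theta$ on $C_3$. These restrictions detect all classes of degree at most 3.

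This gives the first three rows. It also shows that $h^0(\omega^\vee)=3=\chi(\omega^\vee)$ for curves with two or three nodes. So $\mathbb E$ is locally free on $\mathfrak M^{\le3}$ and commutes with base change.

For the other rows we use (1). Over $B_P$ there are two components $F$. One is $B_P$ itself. The other is the double cover of $D$ on which $J$ consists of the middle node and one outer node. At the middle node the tangent weights are $-y_1$ and $-y_2$. So if $\alpha$ restricts to $f(x_1,y_1,x_2,y_2)$ on the torus, then
$$\rho_P[P,\alpha]=v\alpha+\mu\operatorname{tr}\big((x_1+y_1)\,f(x_1,y_1,-y_2,-y_1)\big).$$
This gives the entries for $d,g,h$. For $q$, the identities $x_1^2=ax_1-b$ and $y_1^2=-\mu y_1-s$ give
$$\operatorname{tr}\big((x_1+y_1)(x_1y_1+y_1y_2)\big)=(a-\mu)z+\mu(b-s).$$

Over $B_Y$ the only component is $BG'$, with excess class $b$. There $\gamma$ pulls back to $\gamma$. The class $z$ pulls back to zero, because the torus acts trivially on the central component. This completes the table.

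### 5.4. The two rings

Take $n=2$. Then $R_{P,2}=R_P/(\mu)$, and
$$[P,\alpha]\,[P,\beta]=[P,v\alpha\beta],\qquad c_j\,[P,\alpha]=[P,\rho_P(c_j)\alpha].$$
In $R_{P,2}$ write $c_j$ for $\rho_P(c_j)$. We have
$$\gamma^3=c_2\gamma+c_3,\qquad z^2=(c_1^2-4c_2)(c_2-v-z).$$
With Proposition 4.1, these identities give all the relations in Theorem B(1).

The torsion subgroup of $R_{P,2}$ is $\gamma\,\mathbb F_2[\gamma,c_2,v]$. It is free over $\mathbb F_2[c_2,c_3,v]$ on $\gamma,\gamma^2,c_3$. So, as a module over $S=\mathbb Z[c_1,c_2,c_3,v]$,
$$R_{P,2}=\frac{S}{(2c_3,c_1c_3)}\cdot1\ \oplus\ \frac S{(c_3)}\cdot z\ \oplus\ \frac S{(2,c_1)}\cdot\gamma\ \oplus\ \frac S{(2,c_1)}\cdot\gamma^2 .$$

Let $A'$ be the ring presented in Theorem B(1). By the last two lines of relations, its ideal $(d,q,g,h)$ is generated by $d,q,g,h$ as an $S$-module, with $v$ acting as $d$. The first two lines then give a surjection $\Lambda\oplus R_{P,2}\to A'$. Its composite with $A'\to A^*(\mathfrak M^{\le2})$ is bijective by Proposition 4.1. This proves part (1).

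Now take $n=3$. The seven classes generate $A^*(\mathfrak M^{\le2})$. The complement of $\mathfrak M^{\le2}$ is the disjoint union of the two closed strata with trees $P^+$ and $Y$. By the proof of Proposition 4.1, the classes pushed forward from them have images $0\times\mu vR_P\times0$ and $0\times0\times\sigma_3R_Y$. This proves part (2). ∎

As a check, the ranks of $\Lambda\oplus R_P^{*-2}\oplus R_Y^{*-3}$ have generating function
$$\frac{1+t^3+2t^4+t^5+t^6}{(1-t)(1-t^2)^2(1-t^3)}.$$
This is the rational Hilbert series of $\mathfrak M^{\le3}$ found in [BS2].

## 6. End of the proof of Theorem A

Define
$$\tau=c_3+[P,\gamma]-[Y,1]\in A^3(\mathfrak M).$$
We must show that $4\tau$, $2c_1\tau$ and $c_1^2\tau$ vanish.

By the table, $\rho_P\tau=(b+v)\gamma$ and $\rho_Y\tau=0$. So all three classes vanish on $\mathfrak M^{\le3}$. By Proposition 4.1 they lie in $\bigoplus_{|\Gamma|\ge4}R_{\Gamma,\infty}^{*-|\Gamma|}$. This group is zero in degree 3 and torsion-free in degree 4. Hence $4\tau=0$, and then $2c_1\tau=0$. It follows that
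$$c_1^2\tau=\sum_{|\Gamma|=4}[\Gamma,\alpha_\Gamma],\qquad \alpha_\Gamma\in R^1_{\Gamma,\infty},\quad 2\alpha_\Gamma=0 .$$

There are three trees with four edges: the path, the tree with legs of lengths $1,1,2$, and the star. Their varieties $V_\Gamma$ are $\mathbb A^1$, a point and $\mathbb P^1$. Their automorphism groups are $S_2$, $S_2$ and $S_4$. There is an exact sequence
$$0\to\operatorname{Hom}(G_\Gamma,\mathbb G_m)\to R^1_{\Gamma,\infty}\to\operatorname{Pic}V_\Gamma,$$
and the last map has finite cokernel. So the three groups $R^1_{\Gamma,\infty}$ are
$$\mathbb Z^3\oplus\mathbb Z/2,\qquad\mathbb Z^3\oplus\mathbb Z/2,\qquad\mathbb Z^2\oplus\mathbb Z/2.\tag{2}$$
In each case the torsion is generated by the sign class $\gamma$.

Suppose $\alpha_\Gamma=\gamma$ for one of these trees. Then $c_1^2\tau$ restricts to $\gamma e_\Gamma$ in $R_{\Gamma,4}$.

A transposition fixes a point of $V_{\Gamma,4}$: take $t=1$, the unique point, or the configuration $(1,-1,0,\infty)$, respectively. Map $\mathbb G_m$ to $T_\Gamma$ by giving each factor a weight equal to the distance of its vertex from the root. This subgroup is central, fixes the chosen point, and acts with weight 1 on all four normal lines.

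Restrict to the resulting subgroup $S_2\times\mathbb G_m$, whose Chow ring modulo 2 is $\mathbb F_2[\gamma,y]$. There $\gamma e_\Gamma\equiv\gamma y^4\not\equiv0$ modulo $\gamma^2$.

On the other hand, $c_1$ is the class of the divisor of singular curves. Indeed, $A^1(\mathfrak M)=\mathbb Zc_1$, and both classes restrict to $t_1+t_2+t_3$ on $BT_Y$. So $c_1$ has weight 4 on our $\mathbb G_m$, and its image in $\mathbb F_2[\gamma,y]$ is a multiple of $\gamma$. Thus $c_1^2\tau\equiv0$ modulo $\gamma^2$, a contradiction.

Hence $c_1^2\tau=0$, and Theorem A is proved. ∎

## 7. Proof of Theorem C

We use Keel's results [Ke] that $A^*(\overline M_{0,m})$ is a free abelian group, is spanned by boundary strata, and satisfies the Künneth formula with any smooth variety.

**Low degrees.** Add the contributions of $\Lambda$, $R_P$, $R_Y$ and the three trees with four edges, using (2). In degree 5 there is a further $\mathbb Z^4$. Indeed, of the six trees with five edges, only the path and the tree with two trivalent vertices are not in $\mathcal T$. This gives the listed groups.

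**Existence of torsion.** Attach $p$ leaves and one further leg of length $j\ge0$ to a single vertex. The resulting tree $\Gamma$ lies in $\mathcal T$ and has $p+j$ edges.

A cyclic permutation of the $p$ leaves fixes a $\bar k$-point of $V_{\Gamma,p+j}$. Use the $p$-th roots of unity, together with $\infty$ if $j>0$; if $\Gamma=P$, use $t=1$. The class $c_{p-1}$ of the permutation representation of $\operatorname{Aut}\Gamma$ on the leaves is torsion. At this fixed point it restricts to $-u^{p-1}\ne0$ on $BC_p$.

So $A^{2p-1+j}(\mathfrak M^{\le n})$ has $p$-torsion whenever $p+j\le n\le\infty$.

**Trees with $p\nmid|\operatorname{Aut}\Gamma|$.** By transfer, the $p$-torsion of $R_{\Gamma,n}$ injects into $A^*_{T_\Gamma}(V_{\Gamma,n})$. We check that this group is free.

Put $X=\prod\overline M_{0,H(w)}$ and $j=n-|\Gamma|$. By excision, the group is $A^{\le j}(X)\otimes A^*_{T_\Gamma}$ if the root is stable. If the root is bivalent, it is
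$$\big(A^{<j}(X)\otimes A^*_{T_\Gamma}\big)\oplus\big(A^j(X)\otimes A^*_{T_\Gamma}/(y_1+y_2)\big).$$
Both are free. Since $\operatorname{Aut}\Gamma$ acts faithfully on the edges, $A^*(\mathfrak M^{\le n})$ has no $p$-torsion for odd $p>n$.

**No $p$-torsion below degree $2p-1$.** For $p=2$ this follows from the list of groups. Let $p$ be odd. It remains to treat trees with $|\Gamma|\le2p-2$ that have an automorphism of order $p$.

Such an automorphism fixes the root, so it cyclically permutes $p$ branches at some vertex $w$. These branches must be single edges, and the group $S_p$ permuting them has index prime to $p$ in $\operatorname{Aut}\Gamma$. Note that $|\Gamma|\ge p$.

Call a smooth $S_p$-variety $X$ *good* if $A^j_{\mathbb G_m\wr S_p}(X)$ has no $p$-torsion for $j<p-1$. By transfer and the Künneth formula, it suffices to show that $\overline M_{0,H(w)}$ is good. A point is good by Lemma 5.1, and hence so is the projective space of any representation.

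Let $H$ be an $S_p$-set consisting of fixed points and at most one standard orbit. Let $W_H$ be the maximal wonderful model of the braid arrangement [DP]. It is obtained from $\mathbb P(k^H/k)$ by blowing up the polydiagonals in order of increasing dimension. At each stage the centres are disjoint. The centre belonging to a partition $\Pi$ of $H$ is $W_\Pi$, where $\Pi$ is viewed as its set of blocks. In particular $A^*(W_H)$ is free.

If a $p$-cycle preserves $\Pi$, then the standard orbit either lies in one block or consists of singleton blocks. In that case all of $S_p$ preserves $\Pi$, and $\Pi$ is a smaller $S_p$-set of the same kind. The other centres have stabilizers of order prime to $p$, so they contribute no $p$-torsion. By the equivariant blow-up formula and induction, $W_H$ is good.

There is an equivariant birational morphism from $W_H$ to the minimal wonderful model $\overline M_{0,H\sqcup\{0\}}$ [DP], and pullback along it is injective. For $|H|\ge3$, pullback along the universal curve $\pi:\overline M_{0,H\sqcup\{0\}}\to\overline M_{0,H}$ is injective on $p$-torsion, because $\pi_*(c_1(\omega_\pi)\pi^*\alpha)=-2\alpha$. So $\overline M_{0,H}$ is good. ∎

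## 8. Pointed curves

Let $m\ge1$. For a tree with $m$ markings, count markings in the valence and take as root the vertex carrying marking 1. Give every unstable vertex, including the root, one factor $\mathbb G_m$, using the tangent line in the direction of marking 1. Omit the factor $\mathbb A^1$.

**Theorem 8.1.** *For $0\le n\le\infty$,*
$$A^*(\mathfrak M_{0,m}^{\le n})\cong\bigoplus_\Gamma R_{\Gamma,n}^{*-|\Gamma|},$$
*where $\Gamma$ runs over all reduced marked trees with at most $n$ edges. The maps $\rho_\Gamma$ embed this ring in $\prod_\Gamma R_{\Gamma,n}$ and are given by (1).*

*Proof.* Order the reduced trees by weight. Lemma 3.2(1) holds for all contractions, because no edge joins two univalent vertices. Lemma 3.3 holds and needs only Lemma 2.2(a). The proofs of Lemma 3.4(2), Proposition 4.1 and formula (1) now apply with $Z^+=D=\emptyset$, starting from the empty open substack. ∎

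The same stratification answers Question 1 of [BS2].

**Corollary 8.2.** *Let $m\ge0$, and let $U\subset\mathfrak M_{0,m}$ be an open union of strata of finite type. Then $A^*(U)_{\mathbb Q}$ is a finitely generated algebra.*

*Proof.* Stratify $U$ by reduced dual tree. The stratum $B\mathrm{PGL}_2$, if present, has rational Chow ring $\mathbb Q[c_2]$. The rational Chow ring of any other stratum embeds in $A^*(V')_{\mathbb Q}\otimes A^*_T$. Here $V'$ is open in a product of spaces $\overline M_{0,H}$, and $T$ has one coordinate $t_w$ for each unstable vertex $w$.

Put $t_w=0$ for stable $w$. An edge $uw$ has the nonzero weight $\pm t_u\pm t_w$. So the Euler classes are non-zero-divisors, and $A^*(U)_{\mathbb Q}$ embeds in the finite product of these rings.

Let $\delta_j$ be the pushforward of the fundamental class of the stack of curves with a chosen set of $j$ nodes. Only finitely many $\delta_j$ are nonzero on $U$. Modulo the nilpotent ideal generated by $A^{>0}(V')$, the class $\delta_j$ restricts to the $j$-th elementary symmetric function of the edge weights.

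If the tree has a stable vertex, the edge weights vanish simultaneously only at the origin. Otherwise they vanish on a line, on which $\psi_1$ (if $m\ge1$) or $c_2$ (if $m=0$) is nonzero. In the last case $c_2$ is the product of the two leaf weights, as in §5.3.

So the product ring is a finite module over the subalgebra generated by the $\delta_j$ and this one further class. That subalgebra is Noetherian, so its submodule $A^*(U)_{\mathbb Q}$ is finite over it too. ∎

## References

- [AB] M. Atiyah, R. Bott, *The Yang–Mills equations over Riemann surfaces*, Philos. Trans. Roy. Soc. London A 308 (1983).
- [BS1] Y. Bae, J. Schmitt, *Chow rings of stacks of prestable curves I*, with an appendix joint with J. Skowera, Forum Math. Sigma 10 (2022); arXiv:2012.09887.
- [BS2] Y. Bae, J. Schmitt, *Chow rings of stacks of prestable curves II*, J. Reine Angew. Math. (2023); arXiv:2107.09192.
- [Be] K. Behrend, *Gromov–Witten invariants in algebraic geometry*, Invent. Math. 127 (1997).
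- [DP] C. De Concini, C. Procesi, *Wonderful models of subspace arrangements*, Selecta Math. 1 (1995).
- [DPV] A. Di Lorenzo, M. Pernice, A. Vistoli, *Stable cuspidal curves and the integral Chow ring of $\overline{\mathcal M}_{2,1}$*, Geom. Topol. 28 (2024).
- [Du] J. Duflot, *Depth and equivariant cohomology*, Comment. Math. Helv. 56 (1981).
- [EF] D. Edidin, D. Fulghesu, *The integral Chow ring of the stack of at most 1-nodal rational curves*, arXiv:math/0605241.
- [EG] D. Edidin, W. Graham, *Equivariant intersection theory*, Invent. Math. 131 (1998).
- [Fu] D. Fulghesu, *The Chow ring of the stack of rational curves with at most 3 nodes*, arXiv:0901.1209.
- [GP] T. Graber, R. Pandharipande, *Constructions of nontautological classes on moduli spaces of curves*, Michigan Math. J. 51 (2003).
- [Ke] S. Keel, *Intersection theory of moduli space of stable $n$-pointed curves of genus zero*, Trans. Amer. Math. Soc. 330 (1992).
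- [Kr] A. Kresch, *Cycle groups for Artin stacks*, Invent. Math. 138 (1999).
- [La] E. Larson, *The integral Chow ring of $\overline M_2$*, arXiv:1904.08081.
- [Oe] J. Oesinghaus, *Quasi-symmetric functions and the Chow ring of the stack of expanded pairs*, arXiv:1806.10700.
- [Pa] R. Pandharipande, *Equivariant Chow rings of $O(k)$, $SO(2k+1)$ and $SO(4)$*, J. Reine Angew. Math. 496 (1998).
- [To] B. Totaro, *The Chow ring of a classifying space*, arXiv:math/9802097.
- [Vi] A. Vistoli, *On the cohomology and the Chow ring of the classifying space of $\mathrm{PGL}_p$*, arXiv:math/0505052.
- [VV] G. Vezzosi, A. Vistoli, *Higher algebraic K-theory for actions of diagonalizable groups*, Invent. Math. 153 (2003).
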